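# Residual stress and rigidity of soft random solids beyond mean-field theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Replica mean-field theory predicts that one parameter fixes both the shear modulus of a randomly linked solid and the long-ranged correlations of its residual stress. This prediction is examined without replicas or expansions, for linked particles whose repulsion balances the mean attraction of the links. In every dimension $D\ge2$, the shear modulus $\mu$ is proved to have a thermodynamic limit that is strictly positive at every density above the gel point. The residual stresses of macroscopically separated regions are proved to be correlated, through a sum rule of amplitude exactly $T\mu$. The incompressible form of the stress correlator, evaluated with the true $\mu$, is proved to be an upper bound. For general interactions, and assuming ordinary elasticity, stress–modulus correlations are also obtained at arbitrary compressibility.

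*Introduction*—Crosslinking freezes a random stress into a liquid. Mao, Goldbart, Xing and Zippelius [1,2] found that this residual stress has long-ranged correlations, whose amplitude is the temperature times the mean shear modulus. Their calculation uses a replica saddle point, retains only its Goldstone modes, and relaxes the disorder to first order in a nearly incompressible, well-linked network.

Later work has explained much of this structure. Mechanical equilibrium and isotropy produce an $r^{-D}$ tail if the stress averaged over a region has a variance of order the inverse volume [3,4]. Hydrodynamic theories express the tail through the elastic moduli [5]. Wittmer and Xu [6] showed that the variance of the total frozen shear stress is $T\mu V$ when the disorder is drawn from an equilibrium liquid.

All of these arguments take as input that the variance, or the modulus, does not vanish. For Gaussian springs without repulsion this input is a statement about percolation, because the modulus is then a conductivity [7]. That mapping fails once the particles repel one another. Simulations indicate that thermal networks become rigid at the percolation threshold [8], but we know of no proof that a randomly linked, interacting, off-lattice network has $\mu>0$ at any density.

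This Letter proves $\mu>0$ throughout the gel phase of such a network, and derives exact statements about its residual stress. The route is as follows. First, we identify $\mu$ with the Fisher information that the links carry about the shape of the container, and construct its thermodynamic limit. Second, we regard the links as resistors and show that their conductance has central-limit fluctuations. The conductance therefore measures the shape accurately, and the Cramér–Rao inequality forces $\mu>0$. The results and their limitations are collected at the end.

*Semi-microscopic model*—We use a version of the randomly linked particle model [1,9]. The particles have positions $c_i$, and $m_{ij}$ permanent links join the pair with separation $c_{ij}=c_i-c_j$. With $k_{\rm B}=1$,

$$
H=T\sum_{i<j}\big\{w(c_{ij})-m_{ij}\ln w(c_{ij})\big\}.\tag{1}
$$

The function $w$ is radial, nonincreasing and twice continuously differentiable. It is positive for $r<a$ and zero beyond; an example is $w_0(1-r^2/a^2)_+^3$. The first term is a soft excluded-volume repulsion, and the second describes finitely extensible springs.

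The disorder follows the Deam–Edwards distribution [10], in which positions and links have the joint weight $n^Ne^{-H/T}/(N!\prod m_{ij}!)$. We call the model *balanced* because summing over the links cancels the repulsion. At preparation, therefore, the particles form a Poisson gas of density $n$, and the $m_{ij}$ are independent Poisson variables of mean $w(c_{ij})$. A particle has $\eta^2=n\int w$ links on average. The gel phase is $n>n_c$, where $n_c$ is the percolation threshold of the links.

The sample is a cube of volume $V=L^D$. Particles outside it are held at their preparation positions and act as clamps. Those inside move within the cube, and $H$ includes all pairs with a mobile member. The quenched data $\chi$ are the clamp positions, the number of mobile particles and the links.

Write $\mathbb E$ for the average over the preparation ensemble and $[\cdots]$ for the disorder average. Given $\chi$, the preparation positions have the Gibbs distribution of $H$, so thermal averages are conditional averages: $\langle\cdots\rangle=\mathbb E(\cdots|\chi)$. This is the mechanism of the Nishimori line [11]. Below, $c$ and $C$ are positive constants independent of $L$.

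For a smooth, symmetric, traceless test field $g(x)$, let $g_{ij}$ be its average along the segment joining particles $i$ and $j$. The microscopic stress integrated against $g$ is

$$
\hat\sigma_g=T\sum_{i<j}\Big(1-\frac{m_{ij}}{w(c_{ij})}\Big)\nabla w(c_{ij})\cdot g_{ij}c_{ij},\tag{2}
$$

summed over pairs within range. The residual stress is $\sigma_g=\langle\hat\sigma_g\rangle$.

Given the positions, the terms of Eq. (2) are independent, with mean zero and variance $T^2(\nabla w\cdot g_{ij}c_{ij})^2/w$. A nonnegative function with bounded second derivatives obeys $|\nabla w|^2\le Cw$. Hence

$$
[\sigma_g^2]\le\mathbb E\,\hat\sigma_g^2\le C\int{\rm Tr}\,g^2 .\tag{3}
$$

Let $v$ be a divergence-free field supported inside the sample, with symmetrized gradient $\nabla_sv$. Then $\hat\sigma_{\nabla_sv}=\sum_iv(c_i)\cdot\nabla_iH$, and integration by parts gives mechanical equilibrium:

$$
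\sigma_{\nabla_sv}=0 .\tag{4}
$$

Now deform the container and clamps by $e^{\varepsilon h}$, with $h$ constant, symmetric and traceless. In the undeformed coordinates this replaces $w(x)$ by $w(e^{\varepsilon h}x)$. The free energy $F_\chi(\varepsilon)$ then has $F'_\chi(0)=\sigma_h$.

The probability $P_\varepsilon(\chi)$ of preparing $\chi$ with the deformed kernel is $e^{-F_\chi(\varepsilon)/T}$ times a factor independent of $\varepsilon$. Differentiating its normalization twice gives

$$
T\,[F''_\chi(0)]=[\sigma_h^2]\equiv I_L(h).\tag{5}
$$

This is the relation of Ref. [6], exact here in finite volume. It also shows that $I_L/T^2$ is the Fisher information of $P_\varepsilon$.

*Thermodynamic limit*—Pack the sample with subcubes of side $\ell$, separated by corridors of width $a$. Let $\chi_\ell$ consist of $\chi$, the positions of all particles outside the subcubes, and the subcube to which each remaining particle belongs. Put $\tau_g=\mathbb E(\hat\sigma_g|\chi_\ell)$, so that $\sigma_g$ is an orthogonal projection of $\tau_g$.

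Different subcubes do not interact. Thus $\tau_g$ is the sum of the residual stresses of the clamped subcubes, plus a term from pairs lying outside them. Given the positions outside the subcubes, these contributions are independent and have mean zero, so their variances add.

From now on, test fields have the form $g(x/L)$, and integrals of them run over the unit cube. Let $g_\alpha$ be the value at the center of subcube $\alpha$. As $L\to\infty$,

$$
[\sigma_g^2]\le\mathbb E\,\tau_g^2=\sum_\alpha I_\ell(g_\alpha)+O(V/\ell)+o(V).\tag{6}
$$

The equality holds also when the sample is a rectangular torus.

For $g=h$, Eq. (6) gives $\limsup I_L/L^D\le\liminf I_\ell/\ell^D$, so the limit exists. The subcubes may be given any common orientation, so the limit is invariant under rotations of $h$. An invariant quadratic form on symmetric traceless tensors is a multiple of ${\rm Tr}\,h^2$, and therefore

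$$
I_L(h)/V\to2T\mu\,{\rm Tr}\,h^2 .\tag{7}
$$

By Eq. (5), $\mu$ is the shear modulus. Letting $\ell\to\infty$ in Eq. (6), and using Eq. (4), we find

$$
\limsup_{L\to\infty}\frac{[\sigma_g^2]}{V}\le2T\mu\,\inf_v\int{\rm Tr}\,(g-\nabla_sv)^2 .\tag{8}
$$

For constant fields the projection loses nothing in the limit. Indeed, $\mathbb E(\tau_h-\sigma_h)^2/V=(\mathbb E\tau_h^2-I_L)/V$ vanishes as $L\to\infty$ and then $\ell\to\infty$. By Eq. (3), we may therefore replace $\sigma_h$ by $\tau_h$ in $[\sigma_g\sigma_h]=\mathbb E(\tau_g\sigma_h)$. Polarizing the equality in Eq. (6) then yields the sum rule

$$
[\sigma_g\sigma_h]/V\to2T\mu\int{\rm Tr}\,gh .\tag{9}
$$

It remains to prove that $\mu>0$.

*Connectivity of the gel*—Fix $n>n_c$, and consider rectangular tori whose sides are within a fixed factor of $L$. Join two particles by one edge if $m_{ij}\ge1$. Divide the torus into congruent cells with sides between $a$ and $2a$, so that edges join only equal or adjacent cells (diagonal neighbors included).

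Attach to each cell its particles, together with the random numbers that decide its internal edges and its edges to half of its neighbors. These cell variables are independent and identically distributed.

Let $B_\rho(x)$ be the box of cells within $\rho$ steps of cell $x$. The scales $\rho\ge4$ are powers of two, at most a tenth of the number of cells along any side. Call $\rho$ *regular* at $x$ if:

- (a) the graph induced on $B_\rho\setminus B_{\rho/2}$ has at most one cluster meeting both its innermost and its outermost layer of cells;
- (b) $B_\rho$ holds at most $K\rho^D$ particles, where $K$ is a large constant.

We use two results on continuum percolation, valid at every density above $n_c$. A large cube of side $\rho$ meets the infinite cluster with probability at least $1-\exp(-c\rho^{D-1})$ [12]. The size of the largest cluster within a cube, divided by its volume, converges in mean to $nQ$, where $Q$ is the gel fraction [13].

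**Lemma 1.** *The probability that $\rho$ is irregular decays faster than every power of $\rho$.*

*Proof.* For (b) this is a Poisson tail bound. For (a) we adapt the shell argument of lattice percolation [14]. Define the height of a point as its maximum-norm distance from $B_{\rho/2}$.

We first claim the following. Given two particles with heights in $(r-3a/4,\,r]$, the particles at heights between $r$ and $r+a\sqrt\rho/2$ connect them with probability at least some $\delta>0$ independent of large $\rho$.

Split the particles of this shell into independent gases of densities $n'>n_c$ and $n-n'$. For the first gas, tile space with blocks of side $b$. Call a block good if its largest cluster and those of all its neighbors are joined within the surrounding cube of side $3b$. By Ref. [13], each of these clusters has of order $b^D$ particles with high probability. Also by Ref. [13], the largest cluster of the surrounding cube exhausts the gel density, so the mean number of particles in its other clusters of that order is $o(b^D)$. A block is therefore good with probability tending to one.

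For a fixed large $b$, the good blocks dominate independent site percolation of density close to one [15]. A Peierls estimate then connects any two blocks of a planar rectangle, with sides between $c\sqrt\rho$ and $C\rho$, with probability at least $1/2$. A bounded number of such rectangles joins any two blocks inside the shell. By the Harris inequality, with probability bounded below, one cluster of the first gas comes within a bounded distance of both given particles. The second gas completes the two connections with probability bounded below, because $w>0$ at distances less than $a$. This proves the claim.

Now fix two particles of the innermost layer. Reveal the annulus in order of height, and follow their clusters in the revealed region. Call a cluster *lagging* at level $r$ if its heights are all at most $r-3a/4$.

If a cluster lags at two of the levels $r$, $r+a/4$, $r+a/2$, it has gained no particle between them. It then lies at least $a$ below the higher level and can never grow again. So if both clusters cross the annulus, there is a first of these three levels at which neither lags. The region above that level is unrevealed, and the claim merges the clusters with conditional probability at least $\delta$.

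The annulus has room for $c\sqrt\rho$ successive attempts. Summing $(1-\delta)^{c\sqrt\rho}$ over the pairs of starting particles, whose mean number is polynomial in $\rho$, proves the lemma. ∎

*Resistor network*—Orient the edges, and let $\xi_e$ be the first component of the vector along edge $e$. Let $\Pi$ be the orthogonal projection onto divergence-free flows, and define

$$
J=\Pi\xi,\qquad \mathcal C=\|J\|^2 .
$$

Thus $J$ is the current driven through unit resistors by a unit field, and $\mathcal C/V$ is the conductivity. The resistors are only a measuring device, and we assume no relation between their energy and $H$. For a set $A$ of cells, $\|\cdot\|_A$ denotes the norm over edges with an endpoint in $A$.

**Lemma 2.** *Suppose (a) holds for $B=B_\rho$, which contains $N$ particles. Let the superscript $0$ refer to the graph with the particles in $A\subset B_{\rho/2}$ removed, and put $\delta J=J-J^0$. Then $\mathcal C-\mathcal C^0=\|\delta J\|^2$, and there is a flow $\kappa$ on edges inside $B$ such that*

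$$
\delta J=\kappa-\Pi^0\kappa,\qquad\|\kappa\|\le N^4\|J^0\|_B ,\tag{10}
$$

$$
\|J\|_A\le\|\delta J\|\le N^2\|J^0\|_B,\qquad\|J^0\|_B\le2N^2\|J\|_B .\tag{11}
$$

*Proof.* Flows on the reduced graph are extended by zero. Then $J^0=\Pi^0J$, which gives the first statement.

Let $j$ be the restriction of $J$ to the removed edges. Its divergence vanishes on the removed particles and has total zero. Consider the clusters of the reduced graph within $B$ that carry this divergence. One that misses the outermost layer is a whole cluster of the reduced graph, so conservation of $J$ makes the divergence sum to zero on it. By (a), at most one other cluster occurs, so the sum vanishes on that one too.

We can therefore complete $j$ to a divergence-free flow $\kappa$ along spanning trees of these clusters. There are at most $N$ tree edges, each carrying at most $\sum_e|j_e|\le N\|j\|/\sqrt2$. Hence $\|\kappa\|\le N^2\|J\|_A$.

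Since $J-\kappa$ is a divergence-free flow on the reduced graph, $\delta J=(1-\Pi^0)\kappa$. Also $\delta J=J$ on the removed edges. Thus

$$
\|J\|_A\le\|\delta J\|\le\|\kappa\|\le N^2\|J\|_A .
$$

Inside $B$ the field $\xi$ is a gradient, so $J\cdot\kappa=\xi\cdot\kappa=0$. It follows that

$$
\|\delta J\|^2=\delta J\cdot\kappa=-J^0\cdot\kappa\le N^2\|J^0\|_B\,\|\delta J\| .
$$

These two displays and $\|J^0\|_B\le\|J\|_B+\|\delta J\|$ give Eqs. (10) and (11). ∎

**Lemma 3.** ${\rm Var}\,\mathcal C\le CV$.

Such bounds are known for uniformly elliptic lattice networks [16], and there is a related theory for lattice percolation [17]. Our use of an entropy inequality follows Marahrens and Otto [18]. The additional difficulty here is that current may concentrate on poorly connected regions.

*Proof.* Put $Z_x=\|J\|_{\{x\}}$ and $M=\mathbb EZ_x^4$, which is finite and independent of $x$. We show that $M\le C$.

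Let $R(s)$ be the least regular scale that is at least $s$. By Lemma 1, irregularity at a scale comparable to $L$ is less likely than any power of $1/L$. Every quantity below is bounded by a power of $L$ and of the total particle number. Such events, including nonexistence of $R(s)$, thus contribute at most $O(1)$ to our averages, and we absorb them in the constants.

*Step 1: irregular regions.* Let $S_\rho=\mathbb E\big(\mathbf 1_{\rho\ {\rm irregular}}\|J\|^4_{B_{2\rho}}\big)$. If $R(s)=2\rho>s$, then $\rho$ is irregular. So for any $k$,

$$
\mathbb E\Big(R(s)^k\|J\|^4_{B_{R(s)}}\Big)\le Cs^{k+2D}M+\Sigma_k(s),\qquad\Sigma_k(s)\equiv\sum_{\rho\ge s}(2\rho)^kS_\rho .\tag{12}
$$

To bound $S_\rho$, resample the cells of $A=B_{2\rho}$. Let $J'$ and $R'=R(4\rho)$ refer to the new configuration, and let $N_A$ be the original particle number in $A$. The two configurations share the reduced graph and property (a) at scale $R'$. Applying the first part of Eq. (11) to the original, and the second part to the new one, gives

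$$
\|J\|_A\le C(1+N_A)^2R'^{\,4D}\|J'\|_{B_{R'}} .
$$

Both $N_A$ and the irregularity of $\rho$ are independent of the new configuration. Equation (12) therefore gives

$$
S_\rho\le q_\rho\big\{\rho^{18D}M+\Sigma_{16D}(4\rho)\big\},\qquad q_\rho=C\,\mathbb E\big(\mathbf 1_{\rho\ {\rm irregular}}(1+N_A)^8\big).
$$

By Lemma 1, $q_\rho$ decays faster than every power. Multiply by $(2\rho)^{20D}$ and sum over $\rho\ge s$. For a large $s$ independent of $L$, this gives $\Sigma_{20D}(s)\le\frac12\{M+\Sigma_{20D}(s)\}+C$. Fix that $s$, write $R_x$ for $R(s)$ at cell $x$, and put $\mathcal B_x=B_{R_x}(x)$. Then

$$
\mathbb E\big(R_x^{20D}\|J\|_{\mathcal B_x}^4\big)\le C(M+1).\tag{13}
$$

*Step 2: entropy.* Define ${\rm Ent}\,Y=\mathbb E\,Y\ln(Y/\mathbb EY)$. For any probability measure, Jensen's inequality gives ${\rm Ent}\,u^2\le3(\|u\|_3^2-\|u\|_2^2)$, where $\|\cdot\|_p$ is the $L^p$ norm. Rothaus's lemma [19] states that ${\rm Ent}f^2\le{\rm Ent}\,u^2+2\|u\|_2^2$ for $u=f-\mathbb Ef$. Hence ${\rm Ent}f^2\le12\|f-f_0\|_3^2$ for any constant $f_0$. Entropy is subadditive over independent variables [19], so

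$$
{\rm Ent}\,Z_x^4\le12\sum_y\mathbb E\Big(\mathbb E_y\big|Z_x^2-(Z_x^y)^2\big|^3\Big)^{2/3}.\tag{14}
$$

Here $\mathbb E_y$ averages over cell $y$ only, and the superscript $y$ means that this cell has been emptied. Define

$$
W_y=R_y^{4D}\|J\|_{\mathcal B_y},\qquad t_{xy}=\mathbf 1_{x\in\mathcal B_y}+\sum_{e\ {\rm touching}\ x}\ \sum_{e'\ {\rm inside}\ \mathcal B_y}\Pi_{ee'}^2 .
$$

Apply Eq. (10) with $A=\{y\}$, and let $N_y$ be the particle number in that cell. We obtain

$$
|Z_x-Z_x^y|^2\le C(1+N_y)^8\,(t_{xy}W_y^2)^y .
$$

The factor $1+N_y$ has bounded moments and is independent of the emptied configuration. Moreover, a cell is empty with probability at least $e^{-n(2a)^D}$, so $\mathbb E\,\Phi^y\le C\,\mathbb E\,\Phi$ for every $\Phi\ge0$. Equation (14) becomes

$$
{\rm Ent}\,Z_x^4\le C\sum_y\mathbb E\big(t_{xy}Z_x^2W_y^2+t_{xy}^2W_y^4\big).\tag{15}
$$

Because $\Pi$ is an orthogonal projection, $\sum_e\Pi_{ee'}^2\le1$. With (b), this gives

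$$
\sum_xt_{xy}\le CR_y^{2D},\qquad\sum_yR_y^{-D-1}t_{xy}\le CR_x^{2D}.
$$

For the second bound, note that a cell or edge lies in $\mathcal B_y$ only if its distance from $y$ is at most $R_y$, and that $\sum_y(1+|y|)^{-D-1}$ converges.

Insert $Z_x^2W_y^2\le R_y^{-D-1}Z_x^4+R_y^{D+1}W_y^4$ in Eq. (15) and average over $x$. By translation invariance, each resulting term is bounded by a constant times the left side of Eq. (13). Therefore ${\rm Ent}\,Z_x^4\le C(M+1)$.

*Step 3: closure.* Jensen's inequality for $Z_x^{-2}$, under the probability weight $Z_x^4/M$, gives

$$
M\le(\mathbb EZ_x^2)^2\exp\big({\rm Ent}\,Z_x^4/M\big).
$$

Since $\sum_xZ_x^2\le2\|\xi\|^2$, we have $\mathbb EZ_x^2\le C$. If $M\ge1$, the exponent is bounded as well. Hence $M\le C$. Finally, the Efron–Stein inequality [19], Lemma 2 and Eq. (13) give

$$
{\rm Var}\,\mathcal C\le\sum_y\mathbb E(\mathcal C-\mathcal C^y)^2\le C\sum_y\mathbb EW_y^4\le CV .\qquad∎
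$$

*Rigidity*—We first show that the conductivity is of order one:

$$
c_0V\le\mathbb E\,\mathcal C\le C_0V.\tag{16}
$$

The upper bound follows from $\mathcal C\le\|\xi\|^2$, with $C_0=a^2n\eta^2/2$ for every shape of torus.

For the lower bound, choose for each cell $x$ a nearest particle whose cluster reaches a distance from $x$ of twice the largest scale. The particles chosen for $x$ and for its neighbor in the first direction are joined inside $B_\rho(x)$ whenever both lie in $B_{\rho/2}(x)$ and $\rho$ is regular. By Ref. [12] and Lemma 1, the least such scale $\rho_x$ has a tail decaying faster than every power.

Send a unit current along each of these connecting paths. The paths close into loops round the torus, so the total flow $j$ is divergence-free and $\xi\cdot j\ge cV$. Each path has at most $K\rho_x^D$ edges, and two paths meet only if their boxes do. Hölder's inequality then gives $\mathbb E\|j\|^2\le CV$. Thus $\mathcal C\ge(\xi\cdot j)^2/\|j\|^2\ge cV$ with probability at least $1/2$, which proves Eq. (16).

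Now deform the cubic torus by $e^{\varepsilon h}$, with $h={\rm diag}(1,-1,0,\dots)$, and prepare the network on the deformed torus. In undeformed coordinates, the statistic $X=e^{-2\varepsilon}\mathcal C$ is a function of positions and links with no explicit dependence on $\varepsilon$. Choose $\varepsilon_1$ so that $C_0e^{-2\varepsilon_1}=c_0/2$. By Eq. (16),

$$
\mathbb E_{\varepsilon=0}X-\mathbb E_{\varepsilon=\varepsilon_1}X\ge c_0V/2 .\tag{17}
$$

Crucially, $X$ is determined by $\chi_\ell$. Moving every particle of a subcube to its center changes $\xi$ by a gradient, and $\Pi$ annihilates gradients. The logarithmic derivative of the preparation weight is $-\hat\sigma_h/T$, so

$$
T\Big|\frac{d}{d\varepsilon}\mathbb E_\varepsilon X\Big|=|\mathbb E_\varepsilon(X\hat\sigma_h)|=|\mathbb E_\varepsilon(X\tau_h)|\le\big({\rm Var}_\varepsilon X\;\mathbb E_\varepsilon\tau_h^2\big)^{1/2}.\tag{18}
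$$

This is the Cramér–Rao inequality. Lemma 3 and Eq. (6) bound its two factors uniformly for $0\le\varepsilon\le\varepsilon_1$. Integrate Eq. (18), compare with Eq. (17), and let $L\to\infty$ and then $\ell\to\infty$. The result is

$$
c_0/2\le\varepsilon_1\,(4C\mu/T)^{1/2},
$$

and therefore $\mu>0$.

*Results*—The preceding arguments give the following statement.

**Theorem.** *For the model (1) in any dimension $D\ge2$, and at every density $n>n_c$:*

1. *The mean shear modulus has a thermodynamic limit $\mu$, which satisfies*
$$
0<\mu\le\frac{Tn^2}{2D(D+2)}\int d^Dr\,\frac{r^2w'(r)^2}{w(r)} .
$$
2. *The total residual shear stress $\int\sigma_{xy}$ has variance $T\mu V+o(V)$. Slowly varying components obey the bound (8) and the sum rule (9).*
3. *Let $g$ be supported in the interior of the cube, let $h$ be constant, and let $\delta>0$. There is a test field $g'$, also supported in the interior and with support disjoint from that of $g$, such that for all large $L$*
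$$
\Big|\,[\sigma_g\sigma_{g'}]/V-2T\mu\int{\rm Tr}\,gh\,\Big|\le\delta .
$$

*Proof.* Only the upper bound in part 1 and part 3 remain. The former is $[\sigma_h^2]\le\mathbb E\hat\sigma_h^2$, with the angular average performed.

For the latter, take an interior cutoff $\psi$ equal to one near the support of $g$, and set

$$
v_j=D^{-1}\partial_k\big\{\psi\,(x_k(hx)_j-x_j(hx)_k)\big\}.
$$

This field is divergence-free and equals $hx$ where $\psi=1$. Hence $h-\nabla_sv$ vanishes near the support of $g$, and by Eq. (4) it may replace $h$ in $\sigma_h$ on the left of Eq. (9). Cutting it off in a thin layer at the walls gives $g'$. By Eq. (3), the cutoff changes the covariance by an arbitrarily small multiple of $V$. ∎

Part 3 exhibits two bulk regions, a distance of order $L$ apart, whose stresses have a covariance of order $L^D$. Since $\mu>0$, no bound on the stress correlator that is uniform in $L$ can decay faster than $r^{-D}$, anywhere in the gel phase. The role of the mean-field parameter $\theta$ of Ref. [1] is played exactly by $\mu/nT$. For a Gaussian profile, the upper bound in part 1 evaluates to $nT\eta^2/2$, the mean-field modulus at large $\eta^2$.

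We close with an extension that rests on an additional assumption and is not part of the theorem. Allow any repulsion in Eq. (1), and allow $g$ to have a trace by adding $-T\sum_i{\rm Tr}\,g(c_i)$ to Eq. (2). Preparing the network with $H+\varepsilon\hat\sigma_g$ reweights $\chi$ by $1-\varepsilon(\sigma_g-[\sigma_g])/T$ to first order. So for every quenched property $O$, exactly,

$$
[O\,\sigma_g]_{\rm c}=-T\,\partial_\varepsilon[O]_\varepsilon\big|_{\varepsilon=0}.\tag{19}
$$

The perturbation amounts to preparation in a space with metric $1+2\varepsilon g$.

*Assume* now that the preparation state is an isotropic liquid, and that at long wavelengths the network responds as an ordinary elastic medium with Lamé coefficients $\mu$ and $\lambda$. In flat space it then carries the strain $e=-\varepsilon g+\nabla_su$, where $u$ minimizes the elastic energy. For a plane wave of direction $\hat p$, with transverse projector $\mathcal P=1-\hat p\hat p$, the minimum is at

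$$
e=-\varepsilon\Big\{\mathcal Pg\mathcal P-\frac{\lambda}{\lambda+2\mu}\,\hat p\hat p\ {\rm Tr}\,\mathcal Pg\Big\}.
$$

The mean stress changes by $2\mu e+\lambda\,{\rm Tr}\,e$. The mean of a local scalar $O$ changes by $(\partial[O]/\partial\ln V)\,{\rm Tr}\,e$, the derivative being taken at fixed links. Equation (19) then gives Table I.

| Correlator | Long-wavelength value |
|---|---|
| $[\sigma_{ij}\sigma_{kl}]_{\rm c}$ | $T\mu\big\{\mathcal P_{ik}\mathcal P_{jl}+\mathcal P_{il}\mathcal P_{jk}+\frac{2\lambda}{\lambda+2\mu}\mathcal P_{ij}\mathcal P_{kl}\big\}$ |
| $[O\,\sigma_{kl}]_{\rm c}$ | $\frac{2T\mu}{\lambda+2\mu}\,\frac{\partial[O]}{\partial\ln V}\,\mathcal P_{kl}$ |

**Table I.** Fourier-space correlators per unit volume, assuming ordinary elasticity. The scalar $O$ may be a local Lamé coefficient.

The first row has the form known for glasses [5]. Its limit $\lambda\to\infty$ is the plane-wave form of the rigorous bound (8). The second row extends the stress–modulus correlations of Ref. [1] to any compressibility and link density, and shows that they measure third-order elastic constants. The shear coefficient used in Ref. [1] includes the excess pressure, so its volume derivative approaches $-\lambda$ when $\lambda\gg\mu$. The row then reduces to $-2T\mu\mathcal P_{kl}$, with the sign and tensor structure found there.

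The theorem itself requires balanced repulsion and finitely extensible links, so it does not cover the nearly incompressible regime of Ref. [1]. It controls correlations at separations proportional to $L$. The angular form of the tail for $a\ll r\ll L$ is obtained only under the assumption behind Table I.

**References**

[1] X. Mao, P. M. Goldbart, X. Xing and A. Zippelius, EPL **80**, 26004 (2007); arXiv:cond-mat/0610407.

[2] X. Mao, P. M. Goldbart, X. Xing and A. Zippelius, Phys. Rev. E **80**, 031140 (2009).

[3] A. Lemaître, *Stress correlations in glasses*, arXiv:1808.00994.

[4] E. DeGiuli, Phys. Rev. Lett. **121**, 118001 (2018).

[5] M. Maier, A. Zippelius and M. Fuchs, Phys. Rev. Lett. **119**, 265701 (2017); J. P. Wittmer, A. N. Semenov and J. Baschnagel, Phys. Rev. E **108**, 015002 (2023).

[6] J. P. Wittmer and H. Xu, *On inequalities of shear modulus contributions in disordered elastic bodies*, arXiv:2410.02493.

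[7] P. G. de Gennes, J. Phys. (Paris) Lett. **37**, L1 (1976).

[8] M. Plischke and B. Joós, Phys. Rev. Lett. **80**, 4907 (1998); O. Farago and Y. Kantor, Phys. Rev. Lett. **85**, 2533 (2000).

[9] S. Ulrich, X. Mao, P. M. Goldbart and A. Zippelius, *Elasticity of highly cross-linked random networks*, arXiv:cond-mat/0608388.

[10] R. T. Deam and S. F. Edwards, Phil. Trans. R. Soc. A **280**, 317 (1976).

[11] H. Nishimori, Prog. Theor. Phys. **66**, 1169 (1981).

[12] A. Faggionato and I. Hartarsky, *Crossings and diffusion in Poisson driven marked random connection models*, arXiv:2507.03965.

[13] N. Küpper and M. D. Penrose, *Largest component and sharpness in continuum percolation*, arXiv:2407.10715; see also M. D. Penrose, arXiv:2508.11562.

[14] G. Grimmett, *Percolation*, 2nd ed. (Springer, 1999), Ch. 7.

[15] T. M. Liggett, R. H. Schonmann and A. M. Stacey, Ann. Probab. **25**, 71 (1997).

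[16] A. Gloria and F. Otto, Ann. Probab. **39**, 779 (2011).

[17] S. Armstrong and P. Dario, Commun. Pure Appl. Math. **71**, 1717 (2018).

[18] D. Marahrens and F. Otto, arXiv:1304.4408; J. Ben-Artzi, D. Marahrens and S. Neukamm, arXiv:1407.6984.

[19] D. Bakry, I. Gentil and M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators* (Springer, 2014), Ch. 5; S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities* (Oxford, 2013), Chs. 3 and 4.
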